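# A short proof of the relative Hermitian duality theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monteiro Fernandes and Sabbah proved that Kashiwara's Hermitian duality functor is an equivalence for regular holonomic $\mathcal D$-modules with a parameter in a curve. We give a simpler proof. By Noether normalization, regular holonomic complexes are locally generated by meromorphic connections on the ambient manifold. Such a connection and the antiholomorphic connection with the same monodromy become equal after tensoring with distributions. The Dolbeault lemma then computes the functor. Kashiwara's theorem without parameters is not assumed and is recovered as a special case.

## 1. The theorem

Let $X$ be a complex manifold of dimension $n$, let $\bar X$ be its conjugate, and let $S$ be a complex manifold of dimension at most one. Write $p:X\times S\to S$ for the projection and put
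$$\mathcal R=p^{-1}\mathcal O_S,\quad \mathcal O=\mathcal O_{X\times S},\quad \mathcal D=\mathcal D_{X\times S/S},\quad \bar{\mathcal O}=\mathcal O_{\bar X\times S},\quad \bar{\mathcal D}=\mathcal D_{\bar X\times S/S}.$$
We write $s$ for a local coordinate on $S$. If $S$ is a point, omit everything involving $s$.

A coherent $\mathcal D$-module $M$ is *holonomic* if its characteristic variety lies in $\Lambda\times S$ for a closed conic analytic Lagrangian $\Lambda\subset T^*X$. It is *regular* if, in addition, all its derived fibres $Li_{s_0}^*M$, $s_0\in S$, are regular holonomic over $\mathcal D_X$. A module is *strict* if it has no $\mathcal R$-torsion, and *torsion* if it is a torsion $\mathcal R$-module. We denote duality by $\mathbf D$ and set
$$\operatorname{Sol}_X M=R\mathcal Hom_{\mathcal D}(M,\mathcal O),\qquad \operatorname{DR}_X M=R\mathcal Hom_{\mathcal D}(\mathcal O,M).$$

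Let $\mathfrak{Db}$ be the sheaf of distributions on $X\times S$. The relative distributions form the subsheaf $\mathcal B=\ker\partial_{\bar s}$, on which $\mathcal D$ and $\bar{\mathcal D}$ have commuting actions. Define
$$C=R\mathcal Hom_{\mathcal D}(-,\mathcal B),\qquad \bar C=R\mathcal Hom_{\bar{\mathcal D}}(-,\mathcal B),\qquad c=C\circ\mathbf D .$$

**Theorem** ([MS, Theorem 1]).

**(a)** *The functor $C$ is an equivalence $\mathsf D^b_{\rm rhol}(\mathcal D)\to\mathsf D^b_{\rm rhol}(\bar{\mathcal D})^{\rm op}$, and $\bar C\circ C\simeq\mathrm{Id}$. The functor $c$ is an equivalence $\mathsf D^b_{\rm rhol}(\mathcal D)\to\mathsf D^b_{\rm rhol}(\bar{\mathcal D})$, and $\operatorname{Sol}_{\bar X}\circ\, c\simeq\operatorname{Sol}_X$. The same therefore holds for ${}^p\!\operatorname{Sol}=\operatorname{Sol}[n]$.*

**(b)** *If $M$ is a strict regular holonomic module, then $\mathcal H^0C(M)$ is strict and $\mathcal H^iC(M)=0$ for $i\ne0$.*

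**(c)** *If $M$ is a torsion regular holonomic module, then $\mathcal H^1C(M)$ is torsion and $\mathcal H^iC(M)=0$ for $i\neq1$.*

### Earlier work

The case where $S$ is a point is due to Kashiwara [Ka]; see also [Bj, Ch. VII]. For a curve, the only proof I know is that of Monteiro Fernandes and Sabbah [MS]. The theorem is applied in [MF1], and the recent paper [MF2] uses the same pattern of proof for a related comparison theorem.

The hard point is that $C(M)$ is coherent and holonomic. Building on the relative Riemann–Hilbert theory of [FMS1], the proof in [MS] uses four further ingredients:

1. Kashiwara's theorem, for torsion modules, regularity, involutivity and (b).
2. A resolution of the support of $M$, the inverse and direct image theorems for relative $\mathcal D$-modules, and a comparison of distributions on $X$ with distributions on the resolution.
3. A ramified covering of $S$, a filtration with quotients of rank one, and descent along the covering.
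4. Structure, expansion and base change results for relative distributions.

### What is new

The proof below uses none of these four ingredients. It consists of two steps.

* **Reduction (§3).** It suffices to treat meromorphic connections on open subsets of $X$, with poles on an arbitrary hypersurface.
* **Computation (§4).** If $L$ is such a connection and $L'$ is the regular connection on $\bar X$ with the same horizontal sections, then
$$L\otimes_{\mathcal O}\mathfrak{Db}=L'\otimes_{\bar{\mathcal O}}\mathfrak{Db},\qquad\text{and hence}\qquad c(L)\simeq L'.$$

Distributions are never moved to another manifold. We use only that they locally have finite order and that the Cauchy–Riemann equations are locally solvable in them. Hironaka's theorem is invoked once, to bound a function.

Both proofs rest on [FMS1]. The proof in [MS] uses it through stability under localization and inverse image, while we use localization and the equivalence itself. That equivalence does not settle the coherence problem. For example, replace $\mathfrak{Db}$ by $\mathcal C^\infty$. The formal identity (3) below still holds, but on $X=\mathbb C$ the module $\mathcal D_X/\mathcal D_Xx$ is sent to the non-coherent skyscraper $\mathbb C[[\bar x]][-1]$.

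Some ideas are borrowed. Noether normalization is a familiar tool for constructible sheaves, for instance in Nori's work [No]. Identity (3) and multipliers of the form $|z|^{2\alpha}$ come from [Ka] and [MS]. Lemma 3 is well known (compare [KS2, §3.2]). The estimate in Lemma 4 follows Deligne [De] and [MS2, §2]. Without parameters, the displayed identity is akin to the description of $M\otimes\mathfrak{Db}$ by tempered distributions in [Bj, Ch. VII].

## 2. Results used

An *$S$-local system* is an $\mathcal R$-module locally isomorphic to $p^{-1}E$ with $E$ coherent over $\mathcal O_S$. On $W\times S$, with $W$ a connected manifold, this is the same as a representation of $\pi_1(W)$ on a coherent $\mathcal O_S$-module [MS2, Appendix].

A bounded complex of $\mathcal R$-modules is *constructible* if its cohomology sheaves are $S$-local systems on each $X_\alpha\times S$, for some complex analytic stratification $(X_\alpha)$ of $X$. This notion is the same for $X$ and $\bar X$.

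We use the following published facts, all of which are also background in [MS].

**(R1)** Regular holonomic modules are closed under kernels, cokernels and extensions. The functor $\mathbf D$ is an involution of $\mathsf D^b_{\rm rhol}(\mathcal D)$. See [MS2, §2.1] and [FMS2, §3].

**(R2)** For a holonomic complex $M$, the complexes $\operatorname{Sol}M\simeq\operatorname{DR}\mathbf DM$ and $\operatorname{DR}M$ are constructible. The natural pairing makes them dual to each other under $R\mathcal Hom_{\mathcal R}(-,\mathcal R)$. See [MS1, §3, especially Th. 3.7 and Cor. 3.9].

**(R3)** A holonomic complex whose derived fibres all vanish is zero [MS2, Prop. 1.9].

**(R4)** The functor $\operatorname{Sol}$ is an anti-equivalence from $\mathsf D^b_{\rm rhol}(\mathcal D)$ to the category of constructible complexes. If $M$ is regular holonomic and $f\in\mathcal O_X(X)$, then $M[1/f]$ is regular holonomic. See [FMS1, Th. 1 and Prop. 2.6(b)].

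We also use two classical facts without parameters.

**(A1)** Inverse images of regular meromorphic connections are regular. Consider such a connection on a polydisc, with poles on $z_1\cdots z_l=0$. Let $e$ be a multivalued horizontal basis with monodromy matrices $\exp(2\pi iA_k)$, where the $A_k$ commute. Then $e\prod_k z_k^{-A_k}$ is a basis of the connection over the functions with poles on $z_1\cdots z_l=0$. See [De, Ch. II] and [HTT, Ch. 5].

**(A2)** If $P$ is a nonzero holonomic $\mathcal D_X$-module, then $\operatorname{DR}(P)[n]$ and $\operatorname{Sol}(P)[n]$ are nonzero perverse sheaves [HTT, §4.6].

Finally, $\partial_{\bar s}$ is surjective on germs of distributions, by convolution in $s$ with $1/\pi s$. So locally
$$\mathcal B\simeq[\,\mathfrak{Db}\xrightarrow{\ \partial_{\bar s}\ }\mathfrak{Db}\,],\tag{1}$$
compatibly with the actions of $\mathcal D$ and $\bar{\mathcal D}$. This is all we need to know about $\mathcal B$.

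## 3. Reduction to complements of hypersurfaces

Let $U\subset X$ be a connected chart, $V\subset S$ a disc, and $f\ne0$ a holomorphic function on $U$. Put $U^*=\{f\neq0\}$ and let $j:U^*\times V\to U\times V$ be the inclusion. Call $j_!F$ a *basic sheaf* if $F$ is a locally free $\mathcal R$-module of finite rank on $U^*\times V$.

**Lemma 1.** *Let $\mathsf P$ be a local property of constructible complexes on product open subsets of $X\times S$. Suppose it is preserved by isomorphisms, shifts, cones and direct summands. If all basic sheaves have $\mathsf P$, then all constructible complexes do.*

*Proof.* For a locally closed $W\subset U$, write $G_W$ for the restriction of a sheaf $G$ to $W\times V$, extended by zero.

*Step 1: $j_!F$ has $\mathsf P$ for every $S$-local system $F$.* View $F$ as a representation of $\pi_1(U^*)$ on a coherent module $E$. Near a given point $s=0$, the torsion submodule $E_t$ is killed by a power of $s$. The finite filtration $E\supset E_t\supset sE_t\supset\cdots$ is invariant, and $E/E_t$ is locally free. Every other quotient is a finite-dimensional representation $Q$ placed at $s=0$. It is the cokernel of the injective map $s$ on the free representation $Q\otimes_{\mathbb C}\mathcal O_V$. Since $j_!$ is exact, the claim follows.

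*Step 2: $(j_!F)_Z$ has $\mathsf P$ if $Z=\{g_1=\dots=g_r=0\}\subset U$.* Put $Z'=\{g_1=\dots=g_{r-1}=0\}$. There is an exact sequence
$$0\to(j_!F)_{Z'\cap\{g_r\ne0\}}\to(j_!F)_{Z'}\to(j_!F)_Z\to0 .$$
The first term is zero or has the same form as the second, with $fg_r$ in place of $f$. Conclude by induction on $r$.

*Step 3: the general case.* By truncation it suffices to treat a constructible sheaf $G$. Suppose $G$ vanishes outside $Z\times V$, with $Z$ closed analytic of dimension $k$. We use induction on $k$, starting from $Z=\varnothing$, and work near a point where $Z$ has dimension $k$.

By the local parametrization theorem, we may take $U=U'\times U''$ with $U'\subset\mathbb C^k$, so that the projection $\pi:U\to U'$ is finite on $Z$. We may also assume that $Z$ has finitely many equations in $U$.

There is a closed analytic $Z_1\subset Z$ of dimension $<k$ outside which $Z$ is smooth, $\pi|_Z$ is a local isomorphism, and $G|_{Z\times V}$ is an $S$-local system. The set $\pi(Z_1)$ is analytic of dimension $<k$. After shrinking $U'$, it lies in $\{h=0\}$ for some holomorphic $h\ne0$. Put $f=h\circ\pi$ and $Z^*=Z\cap U^*$. Then $\pi$ induces a finite covering
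$$q:Z^*\times V\to\{h\ne0\}\times V.$$

Let $H=G|_{Z^*\times V}$. The sheaf $F=(\pi\times\mathrm{id})^{-1}q_*H$ is an $S$-local system on all of $U^*\times V$. Its restriction to $Z^*\times V$ is $q^{-1}q_*H$, whose stalk at $z$ is $\bigoplus_{q(z')=q(z)}H_{z'}$. Because $q$ is a covering, the term $z'=z$ splits off $H$ as a direct summand.

Thus $G_{Z^*}$ is a direct summand of $(j_!F)_Z$, and it has $\mathsf P$ by Step 2. The quotient $G/G_{Z^*}$ has $\mathsf P$ by induction, since $\dim(Z\setminus Z^*)<k$. ∎

## 4. The conjugate of a meromorphic connection

In this section $X=U$ and $S=V$, with coordinates $x_1,\dots,x_n,s$. Fix a basic sheaf and write it as $j_!F^\vee$, where $F^\vee=\mathcal Hom_{\mathcal R}(F,\mathcal R)$. Put $Y=\{f=0\}\times S$. By (R4) on $X$ and on $\bar X$, there are regular holonomic complexes $L$ over $\mathcal D$ and $L'$ over $\bar{\mathcal D}$ with
$$\operatorname{Sol}_XL\simeq j_!F^\vee\simeq\operatorname{Sol}_{\bar X}L'.$$
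We first check that these are meromorphic connections.

**Lemma 2.** *The complex $L$ is a module, and $j^{-1}L\simeq F\otimes_{\mathcal R}\mathcal O$. As an $\mathcal O$-module, $L$ is locally a direct summand of some $\mathcal O[1/f]^r$; in particular it is flat. The same holds for $L'$, with $\bar{\mathcal O}$ and $\bar f$.*

*Proof.* Both $j^{-1}L$ and $F\otimes_{\mathcal R}\mathcal O$ have solution complex $F^\vee$, so they are isomorphic by (R4).

In the triangle $K\to L\to L[1/f]\xrightarrow{+1}$, the complex $K$ is regular holonomic and supported on $Y$. Hence
$$\operatorname{Hom}(K,L)=\operatorname{Hom}(j_!F^\vee,\operatorname{Sol}K)=0.$$
So $L$ is a direct summand of $L[1/f]$, and $f$ acts bijectively on its cohomology. By the Nullstellensatz,

$(*)$ a coherent $\mathcal D$-module supported on $Y$, on which $f$ is injective, is zero.

Therefore $\mathcal H^iL=0$ for $i\ne0$.

Choose locally a good filtration $(L_k)$. Off $Y$ the characteristic variety of $L$ lies in the zero section. So a power of each symbol $f\xi_i$ kills $\operatorname{gr}L$, and a power of $f$ kills $L_{k+1}/L_k$ for all large $k$. Thus $L=L_k[1/f]$ for some $k$.

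Take a local presentation $0\to J\to\mathcal O^r\to L_k\to0$. Since $L_k$ is locally free off $Y$, the coherent sheaf $\mathcal Ext^1_{\mathcal O}(L_k,J)$ is locally killed by a power of $f$. The sequence therefore splits locally after inverting $f$. ∎

Call a local section of $j_*\mathcal C^\infty$ *moderate* if each of its derivatives is, locally on $X\times S$, bounded by a constant times a power of $1/|f|$.

**Lemma 3.** *The sheaves $\mathfrak{Db}[1/f]$ and $\mathfrak{Db}[1/\bar f]$ inject into $j_*j^{-1}\mathfrak{Db}$ and have the same image $\mathcal T$. This image is stable under multiplication by moderate functions.*

*Proof.* Let $u$ be a germ of distribution, of order at most $k$. If $u$ is supported on $Y$, then $f^{k+1}u=0$, because $u$ kills test functions whose derivatives of order $\le k$ vanish on its support [Hö, Th. 2.3.3]. So $\mathfrak{Db}[1/f]$ injects.

If $a$ is moderate and $N$ is large, then $f^Na$ extends by zero to a $C^k$ function. Hence $au=f^{-N}\cdot(f^Na)u$ lies in $\mathfrak{Db}[1/f]$.

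The same arguments apply to $\bar f$. Since $1/f$ and $1/\bar f$ are moderate, each of the two images contains the other. ∎

Put $L'^\vee=\mathcal Hom_{\bar{\mathcal O}}(L',\bar{\mathcal O}[1/\bar f])$, with the dual connection. Off $Y$, sections of $L$ and of $L'$ are sections of the same smooth vector bundle $F\otimes_{\mathcal R}\mathcal C^\infty$. So a section $\lambda$ of $L'^\vee$ can be paired there with a section $m$ of $L$.

**Lemma 4.** *The function $\langle\lambda,m\rangle$ is moderate.*

*Proof.* We have
$$\partial_{x_i}\langle\lambda,m\rangle=\langle\lambda,\partial_{x_i}m\rangle,\qquad \partial_{\bar x_i}\langle\lambda,m\rangle=\langle\partial_{\bar x_i}\lambda,m\rangle,$$
and these are functions of the same kind. They are holomorphic in $s$, so Cauchy's inequalities control their derivatives in $s$. It thus suffices to bound $\langle\lambda,m\rangle$ itself near a point $(x_0,s_0)\in Y$.

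By Hironaka's theorem, there is near $x_0$ a proper map $\rho:\tilde X\to X$, an isomorphism over $\{f\ne0\}$, such that $\{f\circ\rho=0\}$ has normal crossings. As $\rho^{-1}(x_0)$ is compact, we may check the bound near each of its points. Choose a polydisc there in which the divisor is $z_1\cdots z_l=0$.

Let $e$ be a multivalued basis of the pulled-back $F$, with commuting monodromy matrices $T_k(s)$. Choose a branch of the logarithm near the eigenvalues of the $T_k(s_0)$. Near $s_0$ the matrices $A_k(s)=\frac1{2\pi i}\log T_k(s)$ are holomorphic and commute. The frames
$$v=e\prod_k z_k^{-A_k},\qquad v'=e\prod_k\bar z_k^{\,A_k}$$
are single-valued. Write $m=va$ and $b=\langle\lambda,v'\rangle$. Then
$$\langle\lambda,m\rangle=b\cdot\prod_k|z_k|^{-2A_k(s)}\cdot a .$$
Off the divisor, the column $a$ is holomorphic in $(z,s)$ and the row $b$ is holomorphic in $(\bar z,s)$.

The fibres of $L$ and $L'$ at each $s$ are regular meromorphic connections. By (A1), $a(\cdot,s)$ is therefore meromorphic in $z$, and $b(\cdot,s)$ is meromorphic in $\bar z$.

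Expand $a=\sum_\nu a_\nu(s)z^\nu$ as a Laurent series. The coefficients that are not identically zero have only countably many zeros in all. Choose $s_1$ outside this set. Then the pole order of $a(\cdot,s_1)$ bounds the pole order for all $s$, so $(z_1\cdots z_l)^Na$ is holomorphic for some $N$. The same argument applies to $b$.

All three factors are now locally bounded by a constant times a negative power of $|z_1\cdots z_l|$. Since $z_1\cdots z_l$ divides $f\circ\rho$, the lemma follows. ∎

**Proposition 5.** *There is an isomorphism $c(L)\simeq L'$ in $\mathsf D^b(\bar{\mathcal D})$.*

*Proof.* Let $\mathcal E=j_*(F\otimes_{\mathcal R}j^{-1}\mathfrak{Db})$. The rings $\mathcal D$ and $\bar{\mathcal D}$ and the operator $\partial_{\bar s}$ act on $\mathcal E$ through $\mathfrak{Db}$. Restriction to the complement of $Y$ gives maps compatible with these actions:
$$L\otimes_{\mathcal O}\mathfrak{Db}\longrightarrow\mathcal E\longleftarrow L'\otimes_{\bar{\mathcal O}}\mathfrak{Db}.$$
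Here $\partial_{x_i}$ acts by the Leibniz rule on the left-hand sheaf, and $\partial_{\bar x_i}$ does so on the right-hand sheaf. By Lemma 3 and the direct summand property in Lemma 2, both maps are injective, with images $\mathcal T\cdot L$ and $\mathcal T\cdot L'$.

By Lemma 2, there are locally finitely many $m'_i\in L'$ and $\lambda_i\in L'^\vee$ with $\sum_i\langle\lambda_i,\cdot\rangle m_i'=\mathrm{id}$. For $m\in L$ and $u\in\mathcal T$, Lemmas 3 and 4 give
$$u\,m=\sum_i\big(\langle\lambda_i,m\rangle\,u\big)\,m'_i\in\mathcal T\cdot L'.$$
Exchanging $X$ and $\bar X$ gives the opposite inclusion. Hence, inside $\mathcal E$,
$$L\otimes_{\mathcal O}\mathfrak{Db}=L'\otimes_{\bar{\mathcal O}}\mathfrak{Db}.\tag{2}$$

Let $\operatorname{Kos}(-)$ be the Koszul complex, starting in degree $0$, of the operators $\partial_{x_1},\dots,\partial_{x_n},\partial_{\bar s}$. These operators commute with $\bar{\mathcal D}$. Biduality for coherent modules gives the usual formula
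$$c(L)=R\mathcal Hom_{\mathcal D}(\mathbf DL,\mathcal B)\simeq(\Omega^n_{X\times S/S}\otimes_{\mathcal O}L)\otimes^{\mathbb L}_{\mathcal D}\mathcal B\,[-n]\simeq\operatorname{DR}_X(L\otimes^{\mathbb L}_{\mathcal O}\mathcal B),$$
with $\bar{\mathcal D}$ acting through $\mathcal B$. Using the flatness of $L$, then (1) and (2), we get
$$c(L)\simeq\operatorname{Kos}(L\otimes_{\mathcal O}\mathfrak{Db})=\operatorname{Kos}(L'\otimes_{\bar{\mathcal O}}\mathfrak{Db})=L'\otimes_{\bar{\mathcal O}}\operatorname{Kos}(\mathfrak{Db}).$$
The last equality holds because the $n+1$ operators kill the sections of $L'$.

Now $\operatorname{Kos}(\mathfrak{Db})$ is the Dolbeault complex of currents on $\bar X\times S$, so it resolves $\bar{\mathcal O}$. Since $L'$ is flat, the $\bar{\mathcal D}$-linear inclusion of $L'$ in the last complex is a quasi-isomorphism. ∎

## 5. Proof of the theorem

**Local regular holonomicity.** By (R4), every constructible complex is $\operatorname{Sol}M$ for a regular holonomic $M$, unique up to isomorphism. Say that it has $\mathsf P$ if $c(M)$ is locally regular holonomic.

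The functors $\operatorname{Sol}$ and $c$ are triangulated and commute with restriction to open sets. By (R1) and (R4), $\mathsf P$ therefore has the stability properties required in Lemma 1. Basic sheaves have $\mathsf P$ by Proposition 5. So $c(M)$ and $C(M)\simeq c(\mathbf DM)$ are locally regular holonomic for every $M\in\mathsf D^b_{\rm rhol}(\mathcal D)$. They are bounded because $\mathcal D$ has finite homological dimension.

**Proof of (a).** By (1) and the Dolbeault lemma on $X\times S$, we have $R\mathcal Hom_{\bar{\mathcal D}}(\bar{\mathcal O},\mathcal B)\simeq\mathcal O$ as $\mathcal D$-modules. Interchanging the two $R\mathcal Hom$'s gives, functorially in $M$,
$$\operatorname{DR}_{\bar X}(CM)\simeq R\mathcal Hom_{\mathcal D}\big(M,R\mathcal Hom_{\bar{\mathcal D}}(\bar{\mathcal O},\mathcal B)\big)\simeq\operatorname{Sol}_XM.\tag{3}$$
Perfectness of the pairing in (R2) is a local statement, so it applies to $CM$. Dualizing (3) gives
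$$\operatorname{Sol}_{\bar X}(CM)\simeq\operatorname{DR}_XM.\tag{4}$$
Replacing $M$ by $\mathbf DM$ yields $\operatorname{Sol}_{\bar X}\circ\,c\simeq\operatorname{Sol}_X$.

This also shows that a single Lagrangian serves for $c(M)$ on all of $X\times S$, namely the conjugate of one for $M$. Indeed, the characteristic variety is determined by the microsupport of the solution complex ([KS1, Th. 11.3.3], applied after extending scalars to all differential operators on the product). So $c$ and $C$ take values in $\mathsf D^b_{\rm rhol}(\bar{\mathcal D})$.

Both solution functors are anti-equivalences onto the same category. Hence $c$ is an equivalence and $C\simeq c\circ\mathbf D$ is an anti-equivalence. Finally, (4) for $\bar C$, followed by (3), gives
$$\operatorname{Sol}_X(\bar CCM)\simeq\operatorname{DR}_{\bar X}(CM)\simeq\operatorname{Sol}_XM$$
functorially in $M$. Since $\operatorname{Sol}_X$ is fully faithful, $\bar C\circ C\simeq\mathrm{Id}$.

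**Proof of (b) and (c).** Let $M$ be a regular holonomic module and put $N=CM$. Fix $s_0\in S$ and a coordinate $s$ vanishing there. The functor $Li^*_{s_0}$ is the cone of multiplication by $s$, so (3) gives
$$\operatorname{DR}(Li^*_{s_0}N)\simeq\operatorname{Sol}(Li^*_{s_0}M).$$
Take perverse cohomology and apply (A2). We find that $\mathcal H^kLi^*_{s_0}N=0$ whenever $\mathcal H^{-k}Li^*_{s_0}M=0$. This holds for $k\ne0,1$, and also for $k=1$ if $M$ is strict.

Now use the exact sequences
$$0\to\mathcal H^kN/s\,\mathcal H^kN\to\mathcal H^kLi^*_{s_0}N\to\ker\big(s\,|\,\mathcal H^{k+1}N\big)\to0 .$$
For the values of $k$ just listed, $s$ is surjective on $\mathcal H^kN$. It is then bijective, because the stalks are noetherian $\bar{\mathcal D}$-modules. As $s_0$ is arbitrary, (R3) gives $\mathcal H^kN=0$. The sequence for $k=-1$ shows that $\mathcal H^0N$ is always strict. This proves (b).

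If $M$ is torsion, it is locally killed by a nonzero function of $s$. Since $C$ is $\mathcal R$-linear, so is each $\mathcal H^kN$. Thus $\mathcal H^1N$ is torsion, and the strict module $\mathcal H^0N$ is zero. This proves (c). ∎

**Remark.** The canonical evaluation morphism $M\to\bar CCM$ is itself an isomorphism. By Lemma 1, it suffices to check this for the modules $L$ of §4. Off $Y$, such an $L$ is locally $\mathcal O^r$, and the assertion is the Dolbeault lemma. Since $f$ acts bijectively on $L$ and on $\bar CCL\simeq L$, the kernel and cokernel vanish by $(*)$.
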